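\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{problem}{Problem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\code}{\mathrm{code}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\Lf}{\mathsf{Left}}
\newcommand{\Rt}{\mathsf{Right}}
\newcommand{\Pair}{\mathsf{Pair}}
\newcommand{\runin}[1]{\bigskip\noindent\textbf{#1}}

\title{A Tight Reduction from Formula-SAT to Pattern Matching on Labeled Graphs,
and a Tighter One to Subtree Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

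\begin{abstract}
Reductions from Boolean formula satisfiability (Formula-SAT) limit the number of
logarithmic factors that can be removed from a quadratic running time. Abboud and
Bringmann (ICALP'18) hypothesized that deMorgan formulas of super-cubic size have no
nontrivial satisfiability algorithm. Under this hypothesis they excluded a
$\log^{7+\eps}$ speedup for three sequence problems. Gibney, Hoppenworth and
Thankachan (SOSA'21) then excluded a $\log^{10+\eps}$ speedup for pattern matching on
labeled graphs (PMLG) and for subtree isomorphism. The known algorithms save at most two
logarithmic factors.

We close this gap for PMLG on directed acyclic graphs. Under the same hypothesis, the
factor $\log|E|$ saved by the bit-parallel algorithm cannot be improved to
$\log^{1+\eps}|E|$, even for binary labels and degree three. The reduction combines
formula shrinkage with amortized branching programs, and its patterns are much shorter
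than its graphs. A second reduction maps formulas of size $s$ on $n$ inputs to a graph
and a pattern that both have size $2^{n/2}\sqrt{s}\,(\log s)^{\Oh(1)}$, which gives
exponent $4+\eps$ for inputs of comparable size. For subtree isomorphism we obtain
exponent $3+\eps$.
\end{abstract}

\section{Introduction and Related Work}

Many quadratic time algorithms have been improved by one or two logarithmic factors, and
one would like to know when such improvements must stop. Abboud, Hansen, Vassilevska
Williams and Williams~\cite{AHVW} related this question to the satisfiability of formulas
and branching programs. They showed that a large enough polylogarithmic speedup for Edit
Distance or Longest Common Subsequence (LCS) would beat exhaustive search on these
models. Abboud and Bringmann~\cite{AB} made the exponent small. Assuming that formulas of
super-cubic size are hard (Hypothesis~\ref{hyp} below), they excluded a speedup of
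$\log^{7+\eps}$ for LCS over large alphabets, Fr\'echet distance and regular expression
matching. Schepper~\cite{Schepper} extended the approach to restricted regular
expressions. Gibney, Hoppenworth and Thankachan~\cite{GHT} applied it to the two problems
studied here, with exponent $10+\eps$. We know of no earlier result in this line whose
exponent meets that of an algorithm.

Formula-SAT has recently become more important as a starting point. Two manuscripts of
October 2026~\cite{Ant,OAI} announce refutations of the Exponential Time Hypothesis, and
hence of its strong form SETH, on which the earlier quadratic lower bounds for both
problems were based. For 3-CNFs with $m$ clauses the announced running time is
$2^{\Oh(m/\sqrt{\log m})}$ (see~\cite{Maj}). Such a bound gives no saving on formulas of
cubic size, and to our knowledge Hypothesis~\ref{hyp} remains open.

\runin{Pattern Matching on Labeled Graphs (PMLG).}
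The input is a directed graph $G=(V,E)$ with a letter on each vertex, together with a
string $P$. The question is whether $P$ \emph{occurs} in $G$, that is, whether the labels
along some walk spell $P$. We assume that there are no isolated vertices. Our lower bounds
also apply to the more general version in which labels are strings.

The problem goes back to work on hypertext~\cite{MW,ALL} and can be solved in time
$\Oh(|E||P|)$. Equi \textit{et al.}~\cite{EGMT} proved a quadratic lower bound under SETH.
On a directed acyclic graph (DAG) one logarithm can be saved~\cite{RMM}. The algorithm
visits the vertices in topological order and stores at each one the bit vector of the
prefixes of $P$ that can end there. This vector is obtained from those of the predecessors
by an OR, a shift and a mask, so the running time is
\begin{equation}\label{eq:upper}
\Oh\!\left(|E|+\frac{|E||P|}{\log |E|}\right).
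\end{equation}

\runin{Subtree Isomorphism.}
The input is a pair of rooted, unordered trees. We say that $T_1$ is \emph{contained} in
$T_2$ if some injective map from the vertices of $T_1$ to those of $T_2$ preserves the
parent--child relation. For trees of bounded degree on $N$ vertices, Lingas~\cite{Lingas}
decides containment in time $\Oh(N^2/\log N)$. Abboud \textit{et al.}~\cite{ABHVZ} proved a
quadratic lower bound under SETH for binary trees.

\runin{Road Map.}
The rest of this section defines Formula-SAT and states our results.
Section~\ref{sec:pmlg} gives the tight reduction to PMLG, and Section~\ref{sec:bal} gives
the reduction with graph and pattern of comparable size. Section~\ref{sec:tree} treats
Subtree Isomorphism, and Section~\ref{sec:disc} discusses the technique and the remaining
gaps. Three lemmas about formulas are proved in Appendix~\ref{app}.

\subsection{Formula-SAT}

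\noindent\textbf{deMorgan Formulas.}
A \emph{formula} is a binary tree with $\land$ or $\lor$ at each internal node and a
literal or a constant at each leaf. Its \emph{size} is its number of leaves. It is
\emph{monotone read-once} if its leaves are distinct unnegated variables. Logarithms are
to base two, and $n$ is always assumed to be sufficiently large.

\begin{problem}[Formula-SAT]
Decide whether a given formula $F$ of size $s$ on $n$ inputs evaluates to $1$ on some
assignment.
\end{problem}

For size $n^{3-\Omega(1)}$ there are algorithms with running time
$2^{n-n^{\Omega(1)}}$~\cite{CKKSZ,KRT,Tal15}. They rest on the shrinkage of formulas under
random restrictions~\cite{Hastad,Tal14}, which is also the source of the known cubic
formula lower bounds. We will use shrinkage inside our reductions.

\subsection{Our Results}

The reduction of~\cite{GHT} produces a pattern of length $\Oh(2^{n/2}s)$ and a graph with
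$\Oh(2^{n/2}s^2)$ edges, so that $|E||P|=\Oh(2^ns^3)$. Its two trees have the same sizes.
Our main theorem replaces the factor $s^3$ by roughly $s/n^3$. All our reductions are
deterministic. We call a PMLG instance \emph{simple} if its alphabet is binary and its
graph is a DAG in which in-degree plus out-degree is at most three.

\begin{thm}\label{thm:main}
Let $s=n^{\Oh(1)}$, and let $k$ be an integer with $\log^3 n\le k\le\sqrt n$. Formula-SAT
for size $s$ and $n$ inputs reduces in time $2^{n-k+o(k)}$ to one simple instance of PMLG
with
\[
|P|=\Oh(2^k k^2)\qquad\text{and}\qquad
2^{n-k}\le|E|\le 2^{n-k}\Big(1+\frac{s}{n^3}\Big)k^{\Oh(1)} .
\]
\end{thm}

Our second theorem keeps the even split of~\cite{GHT} and improves both of its size bounds.

\begin{thm}\label{thm:bal}
Let $n\le s\le 2^{n/2}$. Formula-SAT for size $s$ and $n$ inputs reduces in time
$2^{n/2}\sqrt s\,n^{\Oh(1)}$ to one simple instance of PMLG in which $|P|$ and $|E|$ are
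both at least $2^{\Omega(n)}$ and at most $2^{n/2}\sqrt s\,(\log s)^{\Oh(1)}$.
\end{thm}

For Subtree Isomorphism we prove the following.

\begin{thm}\label{thm:tree}
Let $F$ be a formula on $n$ inputs of size $s$, where $n\le s=n^{\Oh(1)}$.
\begin{enumerate}
\item[(a)] In time $2^n/n^{\omega(1)}$ one can either find a satisfying assignment or
construct $2^{o(n)}$ pairs of binary trees $(T_1,T_2)$ such that $F$ is satisfiable if and
only if $T_1$ is contained in $T_2$ for some pair. Every pair has $\log|T_2|=\Theta(n)$, and
\[
\sum|T_1||T_2|\le 2^n\,n^{2+o(1)}\Big(1+\frac{s}{n^3}\Big)^{\Oh(1)} .
\]
\item[(b)] In time $2^{n/2}n^{\Oh(1)}$ one can construct a single such pair in which both
trees have size between $\Omega(2^{n/2})$ and $2^{n/2}s^{1+o(1)}$.
\end{enumerate}
\end{thm}

\runin{Hardness of Shaving Log Factors.}
We adopt the Word-RAM conventions of~\cite{AB,GHT}. The word size is logarithmic in the
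input length. An algorithm for Formula-SAT therefore has words of $\Theta(\log n)$ bits,
and it simulates one step of a machine with $\Theta(n)$-bit words in time $n^{1+o(1)}$.

\begin{hyp}[\cite{AB}]\label{hyp}
There are no constants $\delta,\eps>0$ for which Formula-SAT on formulas of size
$n^{3+\delta}$ can be solved in time $\Oh(2^n/n^{\eps})$ on the Word-RAM.
\end{hyp}

\begin{cor}\label{cor:main}
Let $\eps>0$ and $C\ge0$ be constants. Each of the following algorithms would refute
Hypothesis~\ref{hyp}.
\begin{enumerate}
\item[(i)] An algorithm for simple PMLG with running time
$\displaystyle\Oh\Big(|E|\log^C|E|+\frac{|E||P|}{\log^{1+\eps}|E|}\Big)$.
\item[(ii)] An algorithm for simple PMLG with running time $\Oh(N^2/\log^{4+\eps}N)$, where
$N=|E|+|P|$, or with running time $\Oh(|E||P|/\log^{4+\eps}|P|)$.
\item[(iii)] An algorithm for Subtree Isomorphism on binary trees with running time\\
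$\Oh(|T_2|\log^C|T_2|+|T_1||T_2|/\log^{3+\eps}|T_2|)$, or with running time
$\Oh(|T_1||T_2|/\log^{7+\eps}|T_1|)$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $c$ for the exponent of the logarithm in the denominator. For (i), apply
Theorem~\ref{thm:main} with $k=\lceil\log^3n\rceil$. Then $k^{\Oh(1)}=n^{o(1)}$,
$2^{-k}=n^{-\omega(1)}$ and $\log|E|=\Theta(n)$. The reduction and the additive term
together cost $2^n/n^{\omega(1)}$. Including the change of word size, Formula-SAT is solved
in time
\[
2^n\,(1+s/n^3)\,n^{1-c+o(1)} .
\]
For $c=1+\eps$ and $s=n^{3+\eps/3}$ this is $\Oh(2^n/n^{\eps/2})$.

For the other parts let $s=n^{3+\delta}$. In the same way, Theorem~\ref{thm:bal} gives time
$2^nn^{4+\delta-c+o(1)}$, Theorem~\ref{thm:tree}(a) gives $2^nn^{3+\Oh(\delta)-c+o(1)}$, and
Theorem~\ref{thm:tree}(b) gives $2^nn^{7+2\delta-c+o(1)}$. In each case a small enough
$\delta>0$ makes this $\Oh(2^n/n^{\eps/2})$.
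\end{proof}

All of these exponents were $10+\eps$ in~\cite{GHT}. By~\eqref{eq:upper}, the running time
in (i) is achieved for $\eps=0$. Thus, under Hypothesis~\ref{hyp}, the exponent $1$ is
optimal for DAGs. The hard instances for (i) have short patterns. Taking
$k=\lfloor n^\gamma\rfloor$, with $\gamma>0$ small in terms of $\eps$, shows that (i) also
holds for patterns of length $2^{\Theta((\log|E|)^\gamma)}$. For patterns of length
$|E|^{\Omega(1)}$ we prove only (ii).

In~\cite{AB,GHT}, cubic formula lower bounds for $\mathsf{E}^{\mathsf{NP}}$ are derived from
an $\Oh(2^n/n^{10})$ time algorithm for size $n^{3+\delta}$. The proof above yields such an
algorithm when $10$ is added to any exponent in Corollary~\ref{cor:main}. For PMLG this
lowers the exponent $20+\eps$ of~\cite{GHT} to $11+\eps$.

\section{Reduction from Formula-SAT to PMLG}\label{sec:pmlg}

\subsection{Technical Overview}

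We can spend only about $s/n^3$ on each assignment, far less than the size of the formula.
The pattern will enumerate just $k$ of the variables. The graph will handle the $2^{n-k}$
formulas that remain when the other variables are fixed. By shrinkage, these formulas have
size about $s/n^2$.

To gain the third factor of $n$, we cut each formula into \emph{pieces} with almost $n$
leaves. Only $2^{n/4}$ different pieces exist, so on average a piece is used a huge number
of times. An algorithm would tabulate the pieces. A graph cannot do this directly: if the
walks of two users of a piece merge in a common subgraph, they forget where to return.

We get around this with amortized branching programs, which were constructed by
Potechin~\cite{Potechin} and by Cook and Mertz~\cite{CM} in the study of catalytic
computation~\cite{BCKLS}. They let many walks evaluate one function side by side without
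merging. The name of each walk serves as scratch memory and is restored at the end. The cost
is $\Oh(k^2)$ edges per user, however complicated the function is. This use of amortization
to simulate table lookups in a reduction is the main new step.

Finally, repeating each assignment once for every piece would make the pattern too long.
Instead the pattern is a counter. A walk that starts when the counter shows $x$ sees $x+i$
at its $i$-th step, and the graph compensates by subtracting $i$.

\subsection{Reduction}

\noindent\textbf{Shrinking and Cutting the Formula.}
The next two lemmas are variants of tools from~\cite{IMZ,KRT,Tal14,Tal15}. We prove the forms
that we need in Appendix~\ref{app}.

\begin{lem}\label{lem:shrink}
Let $F$ be a formula of size $s=n^{\Oh(1)}$ on $n$ inputs, and let $\log^3n\le k\le\sqrt n$.
In time $2^{n-k+o(k)}$ one can partition $\{0,1\}^n$ into $2^{n-k}$ subcubes $Q$ with $k$
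free variables each, and compute formulas $F_Q$ for the restrictions of $F$ to them. Every
$F_Q$ has size at most $s$, and all but an $n^{-\omega(1)}$ fraction have size at most
\[
s'=(1+s/n^2)\,k^{\Oh(1)} .
\]
\end{lem}

\begin{lem}\label{lem:cut}
Given a formula $F$ of size $s$ and an integer $\ell\ge1$, one can compute in polynomial time
a monotone read-once formula $H$ and formulas $g_1,\dots,g_t$ of size at most $\ell$ such that
$F\equiv H(g_1,\dots,g_t)$ and $t\le28\lceil s/\ell\rceil$.
\end{lem}

\runin{Programs.}
We evaluate $H$ sequentially with a small control state. An \emph{instruction} is a tuple
$(z,\alpha,\gamma_0,\gamma_1)$, where $z$ is an input of $H$ or a constant and the other
entries are control states. It changes state $\alpha$ to $\gamma_v$, where $v$ is the value
of $z$, and leaves every other state unchanged. The following lemma is the standard device of
evaluating the smaller child first.

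\begin{lem}\label{lem:prog}
For a monotone read-once formula $H$ of size $t$, one can compute in polynomial time a
sequence of at most $2t$ instructions on $\lfloor\log t\rfloor+3$ control states that takes
the state $\start$ to $\acc$ if $H$ is true, and to $\rej$ if $H$ is false.
\end{lem}

\begin{proof}
For $d\ge\lfloor\log t\rfloor+1$ and states $\gamma_0,\gamma_1\notin\{1,\dots,d\}$ we build a
sequence $\Pi(H,d,\gamma_0,\gamma_1)$ with two invariants. It takes $d$ to $\gamma_v$, where
$v$ is the value of $H$, and it fixes every state outside $\{1,\dots,d\}$.

For a leaf $z$, use the instruction $(z,d,\gamma_0,\gamma_1)$. For a gate with children $H_1$
and $H_2$, where $H_1$ has at most $t/2$ leaves, use
\begin{align*}
H_1\land H_2:&\quad (0,d,d-1,d-1),\ \ \Pi(H_1,d-1,\gamma_0,d),\ \ \Pi(H_2,d,\gamma_0,\gamma_1);\\
H_1\lor H_2:&\quad (0,d,d-1,d-1),\ \ \Pi(H_1,d-1,d,\gamma_1),\ \ \Pi(H_2,d,\gamma_0,\gamma_1).
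\end{align*}
If $H_1$ decides the gate, the state becomes the correct $\gamma_v$, and the last part fixes
it. Otherwise the state returns to $d$ and the last part evaluates $H_2$. So the invariants
hold, and the length is $2t-1$. Take $\start=d=\lfloor\log t\rfloor+1$, $\gamma_0=\rej$ and
$\gamma_1=\acc$.
\end{proof}

\runin{Test Networks.}
We first describe the graph as if a single edge could evaluate any function of $k$ bits.

\begin{defn}
A \emph{test network} is a directed multigraph whose vertices are arranged in levels, with
every edge going from one level to the next. Some vertices are initial and some are
accepting. Each edge $e$ carries a \emph{test} $f_e\colon\{0,1\}^k\to\{0,1\}$. The network
\emph{accepts} a sequence $x_1,\dots,x_j$ of $k$-bit strings if there is a path
$e_1,\dots,e_j$ from an initial vertex to an accepting vertex with $f_{e_i}(x_i)=1$ for all $i$.
\end{defn}

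We will convert the network to a nondeterministic finite automaton (NFA). Our NFAs have no
empty transitions and may have many initial states. The \emph{size} of a network or NFA is
its number of vertices plus edges, and its \emph{degree} is its largest in-degree or
out-degree. A \emph{factor} of a sequence is a contiguous part of it.

Let $q$ be the least power of two with $q\ge k+2$. For $x\in\{0,1\}^k$, let $\enc(x)$ be the
letter $\#$ followed by $q$ copies of $x$.

\begin{lem}\label{lem:share}
Consider a test network of size $m$ and degree $\Delta\ge1$. Suppose that its edges are
divided into $K$ classes, and that edges in the same class leave the same level and carry the
same test. Then there is an acyclic NFA over $\{0,1,\#\}$, of size $\Oh(k^2(m+Kq^k))$ and
degree at most $2\Delta$, with the following property. For all $x_1,\dots,x_j$, it accepts a
factor of $\enc(x_1)\cdots\enc(x_j)$ if and only if the network accepts a factor of
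$x_1,\dots,x_j$.
\end{lem}

\begin{proof}
\emph{The gadget.} This part is the construction of Cook and Mertz~\cite{CM}, with a one-bit
accumulator. Fix a test $f$. Let $\FF$ be the field with $q$ elements, and let $\hat f$ be the
multilinear polynomial over $\FF$ that agrees with $f$ on $\{0,1\}^k$. For $x\in\{0,1\}^k$ and
$r\in\FF^k$, the polynomial $\lambda\mapsto\hat f(x+\lambda r)$ has degree at most $k\le q-2$
and constant term $f(x)$. The sum $\sum_{\lambda\ne0}\lambda^i$ equals $0$ for $1\le i\le q-2$,
and equals $q-1=1$ for $i=0$. Substituting $\lambda=1/\mu$ gives
\begin{equation}\label{eq:cm}
\sum_{\mu\in\FF\setminus\{0\}}\hat f\big(\mu^{-1}(r+\mu x)\big)=f(x)
\qquad\text{for every } r\in\FF^k .
\end{equation}
List the nonzero elements of $\FF$ as $\mu_1,\dots,\mu_{q-1}$, and put $\mu_0=\mu_q=0$. Fix an
$\FF_2$-linear map $\varphi\colon\FF\to\FF_2$ with $\varphi(1)=1$.

The gadget has layers $0,\dots,qk$, each a copy of $\FF^k\times\FF_2$. For $1\le p\le q$ and
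$1\le i\le k$, a state $(u,y)$ in layer $(p-1)k+i-1$ moves to the next layer on the letter
$\xi\in\{0,1\}$ as follows.
\begin{enumerate}
\item Add $(\mu_p-\mu_{p-1})\xi$ to the $i$-th coordinate of $u$.
\item If $i=k$ and $p<q$, add $\varphi(\hat f(\mu_p^{-1}u))$ to $y$, using the new value of $u$.
\end{enumerate}
Each letter acts as a bijection between consecutive layers. So the gadget has degree two and
size $\Oh(k^2q^k)$. Start at $(r,0)$ in layer $0$ and read $q$ copies of $x$. After $p$ copies
we have $u=r+\mu_px$. By~\eqref{eq:cm}, the run therefore ends at $(r,f(x))$.

\emph{The wiring.} Split each class into batches of $q^k$ edges, the last of which may be
smaller. There are at most $m/q^k+K$ batches. Give each batch a copy of the gadget for its test,
and assign distinct vectors $r_e\in\FF^k$ to the edges $e$ of the batch. The states of the NFA
are the network vertices and the gadget states, and its initial and accepting states are those
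of the network. For each edge $e$ from $v$ to $v'$, add a transition on $\#$ from $v$ to
$(r_e,0)$ in layer $0$, and identify the state $(r_e,1)$ of the last layer with $v'$.

The bounds on size and degree follow. Every gadget lies between two consecutive levels of the
network, so the NFA is acyclic. From a network vertex $v$, the block $\enc(x)$ leads exactly to
the heads of the edges $e$ leaving $v$ with $f_e(x)=1$, and to some dead ends $(r_e,0)$. No
network vertex is reached in the middle of a block. Moreover, only the letter $\#$ can be read
from a network vertex. Hence an accepted factor consists of whole blocks, and accepting runs on
such factors correspond to accepting paths of the network.
\end{proof}

\runin{From Automata to Labeled Graphs.}
The last step absorbs the unused parts of the word with long paths, in the spirit
of~\cite{EGMT}. It also reduces the alphabet and the degree.

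\begin{lem}\label{lem:graph}
Let $A$ be an acyclic NFA of size $m\ge2$ whose degree and alphabet size are at most $\kappa$,
and let $w$ be a word. There is a simple PMLG instance with $|P|=\Oh(\kappa(|w|+\log m))$ and
$|E|=\Oh(\kappa^2(m+|w|))$ in which $P$ occurs if and only if $A$ accepts a factor of $w$. It has
$|P|\ge|w|$ and $|E|\ge m$, and it can be built in time
$(m+|w|)(\kappa\log(m+|w|))^{\Oh(1)}$.
\end{lem}

\begin{proof}
A \emph{wildcard} is a set of parallel transitions, one for each letter. Let
$h=\lceil\log m\rceil$. In front of $A$ place a path of $|w|$ wildcards that ends at the root of
a complete binary out-tree of wildcards of depth $h$. Each initial state of $A$ is entered by a
wildcard from its own leaf of this tree. Attach the mirror image of this structure behind the
accepting states of $A$. In the resulting NFA $A'$, the initial states are the states of the
first path and the accepting states are those of the last path.

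Then $A'$ accepts exactly the words $w_1w_2w_3$ such that $A$ accepts $w_2$ and both $|w_1|$ and
$|w_3|$ lie between $h+1$ and $h+1+|w|$. Obtain $w'$ from $w$ by adding $h+1$ arbitrary letters
at each end. Thus $A'$ accepts $w'$ if and only if $A$ accepts a factor of $w$. The degree of $A'$
is at most $2\kappa$.

Let $D=\lceil\log(2\kappa+1)\rceil$. Replace each state of $A'$ by a complete binary in-tree of
depth $D$, whose root has an edge to the root of a complete binary out-tree of depth $D$. Label
all these vertices $0$. A path across such a gadget has exactly $c=2D+2$ vertices. Give each letter
$\xi$ a distinct binary string $\code(\xi)$ of length $\kappa$ that contains a single $1$. Now add
the following paths, using each leaf at most once.
\begin{itemize}
\item For each transition on a letter $\xi$, a path that spells $\code(\xi)$. It is entered from an
out-tree leaf of the tail and leads to an in-tree leaf of the head.
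\item For each initial state, an \emph{entry} path that spells $11$ and leads to an in-tree leaf.
\item For each accepting state, an \emph{exit} path that spells $11$ and is entered from an out-tree
leaf.
\end{itemize}
The graph is a DAG of total degree at most three. Set
\[
P=11\;0^c\,\code(w'_1)\;0^c\,\code(w'_2)\;0^c\cdots\code(w'_{|w'|})\;0^c\;11 .
\]
Only entry and exit paths contain two adjacent $1$s. No edge leads into an entry path or out of an
exit path. So an occurrence of $P$ begins with an entry path and ends with an exit path. In between
it alternates between $c$ vertices of a state gadget and $\kappa$ vertices of a transition. It is
therefore an accepting run of $A'$ on $w'$. Conversely, every such run gives an occurrence. The size
and time bounds follow from the construction.
\end{proof}

\subsection{Completing the Reduction}

We now prove Theorem~\ref{thm:main}. Let $\ell=\lfloor n/(4\log(32k))\rfloor$. A formula with $j$
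leaves on $k$ variables is determined by one of at most $4^{j-1}$ shapes, $2^{j-1}$ choices of gates
and $(2k+2)^j$ choices of leaves. So there are at most $(32k)^\ell\le2^{n/4}$ formulas of size at
most $\ell$.

Apply Lemma~\ref{lem:shrink}, and rename the free variables of every subcube so that all $F_Q$ are
formulas in the same $k$ variables. By Lemma~\ref{lem:cut}, cut each $F_Q$ into pieces of size at
most $\ell$. By Lemma~\ref{lem:prog}, we obtain a program for $F_Q$ with $\Oh(\log n)$ control states
and $T_Q\le56\lceil|F_Q|/\ell\rceil\le56s$ instructions. Each instruction queries a formula of size
at most $\ell$. The total length of the programs is
\begin{equation}\label{eq:total}
\sum_QT_Q\le2^{n-k}\cdot\Oh\Big(1+\frac{s'+s\,n^{-\omega(1)}}{\ell}\Big)
\le2^{n-k}\Big(1+\frac s{n^3}\Big)k^{\Oh(1)} .
\end{equation}

Identify $\{0,1\}^k$ with the integers modulo $2^k$. The test network has a vertex $(Q,i,\sigma)$ on
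level $i$ for each subcube $Q$, each $0\le i\le T_Q$ and each control state $\sigma$. The vertices
$(Q,0,\start)$ are initial and the vertices $(Q,T_Q,\acc)$ are accepting. Number the instructions
from $0$. If instruction $i$ of $Q$ is $(z,\alpha,\gamma_0,\gamma_1)$, add these edges:
\begin{itemize}
\item for $v\in\{0,1\}$, an edge from $(Q,i,\alpha)$ to $(Q,i+1,\gamma_v)$ whose test accepts $x$
exactly when $z(x-i)=v$;
\item for $\sigma\ne\alpha$, an edge from $(Q,i,\sigma)$ to $(Q,i+1,\sigma)$ with the constant test $1$.
\end{itemize}
The degree is at most three. Let $x_j=j\bmod2^k$ for $0\le j<2^k+56s$. On the factor
$x_j,\dots,x_{j+T_Q-1}$, instruction $i$ evaluates its formula at $x_{j+i}-i=x_j$. So the component
of $Q$ accepts this factor if and only if $F_Q(x_j)=1$. The factor exists for every $j<2^k$. Hence
the network accepts a factor of the sequence if and only if $F$ is satisfiable.

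The level and test of an edge are determined by a triple $(i,z,v)$, where the constant test has
$z=v=1$. Take these triples as the classes. Then $K\le112s\cdot2^{n/4}$. Since $k\le\sqrt n$, we have
$Kq^k=2^{n/4+o(n)}\le2^{n-k}$. By~\eqref{eq:total} and Lemma~\ref{lem:share}, we get an acyclic NFA of
degree at most six and size at most $2^{n-k}(1+s/n^3)k^{\Oh(1)}$. Its size is at least $2^{n-k}$,
because each subcube contributes a vertex. The word $\enc(x_0)\enc(x_1)\cdots$ has length
$\Oh(2^kk^2)$. Lemma~\ref{lem:graph} with $\kappa=6$ now gives the claimed instance.

It remains to bound the time. The classes are found by sorting the triples. For each class we tabulate
$\hat f$ on $\FF^k$ by direct interpolation, in total time $Kq^k2^kn^{\Oh(1)}=2^{n/4+o(n)}$. After that,
each vertex and edge takes time $n^{\Oh(1)}=2^{o(k)}$. Together with Lemma~\ref{lem:shrink}, the total
is $2^{n-k+o(k)}$. \qed

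\section{A Balanced Reduction from Formula-SAT to PMLG}\label{sec:bal}

\subsection{Technical Overview}

Here the pattern carries the formula, and the graph carries only assignments. The pattern lists a
program for each assignment to one part of the variables. The graph has a polylogarithmic number of
vertices for each assignment $b$ to the remaining part. To read a bit of $b$, a walk moves to the
vertex of a cyclic rotation of $b$. Different walks thus use the same vertices at different times.

This graph has cycles, and unrolling it into a DAG takes $\Theta(s)$ layers. We recover the lost
factor by starting walks in different layers. The starting layer then encodes about $\log s$ further
variables.

\subsection{Reduction}

View $F$ as a monotone read-once formula in its leaves. Lemma~\ref{lem:prog} gives a program of
$T\le2s$ instructions on $W=\Oh(\log s)$ control states, each of which queries a literal or a constant.
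Put
\[
d=\lceil\log(2s)\rceil,\qquad h=\lceil(n+\log s)/2\rceil-d,\qquad D=d+\lceil\log h\rceil+2 .
\]
Since $s\le2^{n/2}$, we have $h\ge n/4-2$ and $h+d\le3n/4+1$. Split the input as $(a,b,c)$, where $b$
has $h$ bits and $c$ has $d$ bits. We read $c$ as an integer with $0\le c<2^d$.

\runin{The Automaton.}
A state consists of a layer $0\le\lambda<2^{d+1}$, a phase $0\le\theta<D$, a string $y\in\{0,1\}^h$, a
control state $\sigma$ and a bit $f$. The letters are the following \emph{commands}.
\begin{itemize}
\item $\mathsf{rotate}(j)$, for $0\le j<\lceil\log h\rceil$, rotates $y$ cyclically by $2^j$ positions.
\item $\mathsf{set}(\psi,j)$, for $\psi\colon\{0,1\}^3\to\{0,1\}$ and $0\le j<d$, replaces $f$ by
$\psi(f,y_1,\lambda_j)$. Here $\lambda_j$ is the bit of $\lambda$ of weight $2^j$.
\item $\mathsf{jump}(\alpha,\gamma_0,\gamma_1)$ replaces $\sigma$ by $\gamma_f$ if $\sigma=\alpha$.
\end{itemize}
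Every command also increments $\theta$. When $\theta$ would reach $D$, it is reset to $0$ and $\lambda$
is incremented; the transition is omitted if $\lambda$ would leave its range. So the automaton is acyclic.

There are two more letters, $\langle$ and $\rangle$. For each pair $(b,c)$, add an initial state with a
transition on $\langle$ to the state $(\lambda,\theta,y,\sigma,f)=(c,0,b,\start,0)$. For each state with
$\theta=0$ and $\sigma=\acc$, add a transition on $\rangle$ to a new accepting state.

\runin{The Word.}
For each $a$ and each $0\le i<T$ we define a word $v_i(a)$ of $D$ commands that does not depend on $b$ or
$c$. Consider the run that starts from $(b,c)$ and reads $\langle\,v_0(a)v_1(a)\cdots$. We maintain three
invariants when it reaches $v_i(a)$.
\begin{enumerate}
\item $\lambda=c+i$ and $\theta=0$.
\item $y$ is the rotation of $b$ by an amount that depends only on $i$.
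\item $\sigma$ is the state of the program on input $(a,b,c)$ after $i$ instructions.
\end{enumerate}
Let instruction $i$ be $(z,\alpha,\gamma_0,\gamma_1)$. The word $v_i(a)$ first loads the value of $z$ into $f$.
\begin{itemize}
\item \textbf{Case 1: $z$ is a constant or a literal of $a$.} One $\mathsf{set}$ command with a constant
$\psi$ suffices.
\item \textbf{Case 2: $z$ is a literal of $b$.} By Invariant~2, we know where its variable lies in $y$. At most
$\lceil\log h\rceil$ rotations bring it to the first position. One $\mathsf{set}$ command copies or negates it.
\item \textbf{Case 3: $z$ is a literal of bit $j$ of $c$.} Let $e=-i\bmod2^d$. By Invariant~1,
$c\equiv\lambda+e\pmod{2^d}$, so we perform this addition with $f$ as the carry. Set $f$ to $0$. For
$j'=0,\dots,j-1$, replace $f$ by the majority of $f$, $\lambda_{j'}$ and $e_{j'}$. Then replace $f$ by
$f\oplus\lambda_j\oplus e_j$, negated if $z$ is negated. This takes at most $d+1$ $\mathsf{set}$ commands.
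\end{itemize}
Next comes $\mathsf{jump}(\alpha,\gamma_0,\gamma_1)$. We pad to length $D$ with $\mathsf{set}$ commands that
leave $f$ unchanged. All three invariants are preserved, and $\lambda$ stays in range because $c+T<2^{d+1}$.

\subsection{Completing the Reduction}

Let $w$ be the concatenation of the blocks $\langle\,v_0(a)\cdots v_{T-1}(a)\,\rangle$ over all $a$. An accepted
word begins with $\langle$, ends with $\rangle$ and has no other brackets. So an accepted factor of $w$ is a whole
block. By Invariant~3, the block of $a$ is accepted if and only if $F(a,b,c)=1$ for some $b$ and $c$.

The alphabet has $\Oh(\log^3s)$ letters, and each state has at most $2W$ predecessors under each letter. Hence
Lemma~\ref{lem:graph} applies with $\kappa=(\log s)^{\Oh(1)}$. The size of the automaton is
$2^{h+d}(\log s)^{\Oh(1)}$, and $|w|=2^{n-h-d}(TD+2)$. Both quantities are at least $2^{\Omega(n)}$ and at most
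$2^{n/2}\sqrt s\,(\log s)^{\Oh(1)}$. This proves Theorem~\ref{thm:bal}. \qed

\section{Reduction from Formula-SAT to Subtree Isomorphism}\label{sec:tree}

\subsection{Technical Overview}

A tree cannot share subtrees, so Lemma~\ref{lem:share} is of no use here, but shrinkage still applies. The tree
$T_1$ will enumerate $k$ variables and $T_2$ will list the formulas $F_Q$. The difficulty is that gate gadgets need
both trees to follow the same formula shape, while the $F_Q$ have different shapes. We therefore group the subcubes
by the top $\Oh(n/\log n)$ gates of $F_Q$. This gives only $2^{o(n)}$ groups. The pieces below these gates are small
enough to be replaced by a universal formula.

Our gate gadgets are a variant of those in~\cite{GHT}, which place a universal subtree at each OR gate. Their total
size is proportional to the size of the formula times its depth. As in~\cite{AB}, we control the depth by
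rebalancing. The next lemma is known~\cite{Spira,BB,BCE}, and a short proof is in Appendix~\ref{app}.

\begin{lem}\label{lem:balance}
A formula of size $s$ can be converted in polynomial time into an equivalent formula (a) of depth $\Oh(\log s)$, or
(b) of size $s\cdot2^{\Oh(\sqrt{\log s})}$ and depth $2^{\Oh(\sqrt{\log s})}$.
\end{lem}

\subsection{Reduction}

\begin{lem}\label{lem:trees}
Let $\Phi(x,y)$ be a formula of size $S$ and depth $d$, where $x$ has $k$ bits. Let $B$ be a nonempty list of at most
$2^j$ assignments to $y$. There are binary trees with
\[
2^k\le|T_1|=\Oh\big(2^k(S+j)\big),\qquad 2^j\le|T_2|=\Oh\big(2^k(S+j)+2^jS(d+1)\big)
\]
such that $T_1$ is contained in $T_2$ if and only if $\Phi(a,b)=1$ for some $a\in\{0,1\}^k$ and $b\in B$. They can be
built in time $(2^k+2^j)(S+j+k)^{\Oh(1)}$.
\end{lem}

\begin{proof}
Write $\bullet$ for a single vertex. Write $(X)$ or $(X,X')$ for a root whose children are the roots of the listed
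trees. Write $X\preceq Y$ if $X$ is contained in $Y$ with root mapped to root. Define
\[
\Lf(X)=(\bullet,(X)),\qquad\Rt(X)=(\Lf(X)),\qquad\Pair(X,X')=(\Lf(X),\Rt(X')) .
\]
As $(X)\not\preceq\bullet$, both $\Lf(X)\preceq\Lf(Y)$ and $\Rt(X)\preceq\Rt(Y)$ are equivalent to $X\preceq Y$. The
root of $\Lf(X)$ has two children, so $\Lf(X)$ fits into none of $\Rt(Y)$, $\bullet$ and $(Y)$. The last two cases also
give $\Rt(X)\not\preceq\Lf(Y)$. Therefore
\begin{equation}\label{eq:pair}
\Pair(X,X')\preceq\Pair(Y,Y')\iff X\preceq Y\text{ and }X'\preceq Y' .
\end{equation}

\medskip\noindent\textbf{Invariants.}
For each gate $g$ we build a tree $X_g$ that depends only on $a$, a tree $Y_g$ that depends only on $b$, and a tree $U_g$
that depends on neither. They satisfy:
\begin{enumerate}
\item $X_g\preceq U_g$ for every $a$;
\item $X_g\preceq Y_g$ if and only if $g(a,b)=1$.
\end{enumerate}

\noindent\textbf{Input Gate.}
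Let $U_g=(\bullet)$. If $g$ is a constant or a literal of $x$, let $Y_g=\bullet$; let $X_g=\bullet$ if $g$ is true and
$X_g=(\bullet)$ otherwise. If $g$ is a literal of $y$, let $X_g=(\bullet)$; let $Y_g=(\bullet)$ if $g$ is true and
$Y_g=\bullet$ otherwise. Both invariants hold.

\medskip\noindent\textbf{AND Gate.}
With subscripts $1$ and $2$ for the children of $g$, let
\[
X_g=\Pair(X_1,X_2),\qquad Y_g=\Pair(Y_1,Y_2),\qquad U_g=\Pair(U_1,U_2).
\]
The invariants follow from~\eqref{eq:pair}.

\medskip\noindent\textbf{OR Gate.}
Let
\[
X_g=\big(\Pair(X_1,X_2)\big),\qquad Y_g=\big(\Pair(Y_1,U_2),\Pair(U_1,Y_2)\big),\qquad U_g=\big(\Pair(U_1,U_2)\big).
\]
Invariant~1 follows from~\eqref{eq:pair}. The only child of the root of $X_g$ must be mapped to one of the two children
in $Y_g$. By~\eqref{eq:pair} and Invariant~1, this is possible exactly when $X_1\preceq Y_1$ or $X_2\preceq Y_2$.

\medskip\noindent\textbf{The Final Trees.}
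Let $X(a)$, $Y(b)$ and $U$ be the trees of the output gate. They have height $\Oh(d+1)$, and $X(a)$ and $U$ have size
$\Oh(S)$. Each gate adds to $Y(b)$ a number of vertices at most proportional to the size of its subformula. Hence $Y(b)$
has size $\Oh(S(d+1))$.

We combine these trees by the selection gadget of~\cite{ABHVZ}. Both $T_1'$ and $T_2'$ begin with a complete binary tree of
depth $k$. In $T_1'$, a path of $j$ edges leads from leaf $a$ to the root of $X(a)$. In $T_2'$, a path of $j$ edges leads from
every leaf but one to the root of a copy of $U$. The remaining, special leaf is the root of a complete binary tree of depth
$j$. The leaves of that tree are the roots of the trees $Y(b)$ for $b\in B$, with repetitions if necessary.

A root-preserving embedding is a bijection on the vertices of depth $k$. So it sends some leaf $a$ to the special leaf, and
then $X(a)\preceq Y(b)$ for some $b$. Conversely, suppose $X(a)\preceq Y(b)$. An automorphism of the top tree sends $a$ to the
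special leaf, and all other trees $X(a')$ fit into the copies of $U$. Thus $T_1'\preceq T_2'$ exactly when a satisfying pair
exists.

Finally let $T_i=(T_i',\Lambda)$, where $\Lambda$ is a path one longer than the larger height of $T_1'$ and $T_2'$. The trees
$T_1$ and $T_2$ have equal height. So an embedding must map root to root, $\Lambda$ to $\Lambda$, and $T_1'$ into $T_2'$.
\end{proof}

\subsection{Completing the Reduction}

For Theorem~\ref{thm:tree}(b), rebalance $F$ by Lemma~\ref{lem:balance}(b). Then apply Lemma~\ref{lem:trees} with
$k=\lfloor n/2\rfloor$, $j=\lceil n/2\rceil$ and $B=\{0,1\}^j$.

For part (a), apply Lemma~\ref{lem:shrink} with $k=\lceil\log^3n\rceil$. Search the subcubes with $|F_Q|>s'$ exhaustively. This
takes time $2^n/n^{\omega(1)}$, and we stop if it finds a satisfying assignment. Cut every other $F_Q$ by Lemma~\ref{lem:cut} with
\[
\ell=\lceil s'(\log n)/n\rceil\le(1+s/n^3)\,n^{o(1)} .
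\]
The top formula $H$ has $t=\Oh(n/\log n)$ leaves. If we number its inputs from left to right, there are only
$2^{\Oh(t)}=2^{o(n)}$ possibilities for $H$. Group the subcubes according to $H$.

We next build a universal formula for the pieces. Let
\[
V_0(x,y)=y_0\lor\bigvee_{i=1}^k\big((y_i\land x_i)\lor(y_i'\land\neg x_i)\big),\qquad
V_{p+1}=(V_p\land V_p)\lor(V_p\land V_p),
\]
where the four copies of $V_p$ use disjoint $y$-variables. A suitable choice of $y$ turns $V_0$ into any literal or constant. By
induction, setting unused copies to constants, a suitable $y$ turns $V_p$ into any given formula of depth at most $p$. This $y$ is
easy to compute. By Lemma~\ref{lem:balance}(a), every piece is therefore equivalent to $V(x,y)$ for some $y$, where $V=V_p$ with
$p=\Oh(\log\ell)$. The size of $V$ is $\Oh(4^pk)=\ell^{\Oh(1)}\cdot\Oh(k)$.

For the group of $H$, let $\Phi_H=H(V(x,y^1),\dots,V(x,y^t))$. Each subcube $Q$ in the group gives an assignment $b_Q$ to
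$(y^1,\dots,y^t)$ with $F_Q(x)\equiv\Phi_H(x,b_Q)$. Let $B_H$ be the list of these assignments. After applying
Lemma~\ref{lem:balance}(b), the formula $\Phi_H$ has depth $n^{o(1)}$ and size at most
\[
S=n^{1+o(1)}(1+s/n^3)^{\Oh(1)} ,
\]
where we may take $S\ge n$. Apply Lemma~\ref{lem:trees} to $\Phi_H$ and $B_H$, with the least $j=j_H$ such that
$2^j\ge\max(|B_H|,2^{n/2})$. Some resulting pair is a yes-instance if and only if one of the remaining $F_Q$ is satisfiable.

As $k\le j_H\le n$, we have $|T_1|=\Oh(2^kS)$ and $2^{n/2}\le|T_2|\le2^{j_H}Sn^{o(1)}$. Moreover,
\[
\sum_H2^{j_H}\le2\cdot2^{n-k}+2^{n/2+o(n)}=\Oh(2^{n-k}) .
\]
Hence $\sum|T_1||T_2|\le2^nS^2n^{o(1)}$, and all the trees are built in time $2^{n-k+o(k)}=2^n/n^{\omega(1)}$. This proves
Theorem~\ref{thm:tree}. \qed

\section{Discussion}\label{sec:disc}

The reductions in~\cite{AB,GHT} build one gadget for each half assignment and pay for the whole formula in every gadget. They thus
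imitate exhaustive search, which is not the fastest way to solve Formula-SAT. Shrinkage saves a factor of about $n^2$ and table
lookup saves another factor of about $n$. Hypothesis~\ref{hyp} begins where these savings run out. Theorem~\ref{thm:main} is tight
because its instances already contain both savings. Indeed, running algorithm~\eqref{eq:upper} on them solves Formula-SAT in time
$2^n(1+s/n^3)n^{o(1)}$.

Three gaps remain. First, shrinkage helps only when almost all variables are fixed on one side, which is why the pattern in
Theorem~\ref{thm:main} is short. When graph and pattern have comparable size, we leave a gap between the exponents $1$ and $4$.
Second, our lower bounds apply to graphs with cycles, but the matching upper bound~\eqref{eq:upper} is only for DAGs. Third, we do
not show that the exponent $3$ for Subtree Isomorphism is tight. That reduction gains the factor $n^2$ in both trees, but we have
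no analogue of Lemma~\ref{lem:share} for trees.

\appendix
\section{Proving the lemmas on formulas}\label{app}

We use two published results. Let $L(g)$ be the least size of a formula for $g$. In our convention a constant has size one, which
accounts for the additive $1$ below.

\begin{thm}[\cite{Tal14}, sharpening~\cite{Hastad}]\label{thm:tal}
Let $\rho$ leave each variable of a Boolean function $g$ free with probability $p$, and otherwise fix it to a uniformly random bit,
independently for all variables. Then $\mathbb E[L(g|_\rho)]=\Oh\big(1+p^2L(g)+p\sqrt{L(g)}\big)$.
\end{thm}

\begin{thm}[\cite{McD}]\label{thm:mcd}
Let $Z$ be a function of at most $N$ independent bits, each of which can change $Z$ by at most $\Delta$. Then
$\Pr[Z\ge\mathbb EZ+t]\le\exp(-2t^2/(N\Delta^2))$ for all $t>0$.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
If $\ell\le2$, take the leaves as the pieces. If $s\le\ell$, take $F$ as the only piece. Otherwise let
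$b=\lfloor(\ell-1)/2\rfloor\ge\ell/4$, and call a node \emph{large} if its subformula has more than $b$ leaves. The root is large.

The large nodes with no large child have disjoint subformulas, each with more than $b$ and at most $2b$ leaves. There are at most
$s/b$ of them, and we make these subformulas pieces. The large nodes with two large children are fewer in number, and they remain as
gates of $H$.

The other large nodes form maximal downward paths. Each path ends just above a node of the first two kinds, so there are at most $2s/b$
paths. From each node of a path hangs a subformula with at most $b$ leaves. Cut each path greedily into segments that carry at most $2b$
hanging leaves, so that every segment but the last carries more than $b$. This gives at most $3s/b$ segments in total.

A segment computes a monotone function $C(z)$ of the value $z$ that enters it from below. So $C(z)=C(0)\lor(C(1)\land z)$. Make this
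replacement, and take $C(0)$ and $C(1)$ as pieces. They have size at most $2b+1\le\ell$. The value $z$ is still used once, so $H$ is
monotone read-once, and $t\le7s/b\le28s/\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Let $r\ge2$ be an integer and $d=\lceil\log s/\log r\rceil$. Lemma~\ref{lem:cut} cuts a formula of size at most $r^i$ into at most $28r$
pieces of size at most $r^{i-1}$, below a top formula of depth at most $28r$. Recursing on the pieces gives size at most $(28r)^d$ and depth
at most $28rd$. Take $r=2$ for (a). For (b), take $r=2^{\lceil\sqrt{\log s}\rceil}$ and note that $r^d\le rs$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}]
We fix the variables in rounds. In each round the pieces are so small that they can be minimized by exhaustive search.

\medskip\noindent\emph{One round.}
We are given a subcube with $N$ free variables and a formula $G$ of size $n^{\Oh(1)}$ for the restriction of $F$ to it. Put
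$N'=\lceil N^{15/16}\rceil$, and assume $N'\ge k$. Let $\ell=\lceil(N/N')^2\rceil\le2N^{1/8}$. By Lemma~\ref{lem:cut}, write
$G\equiv H(g_1,\dots,g_t)$ with pieces of size at most $\ell$ and $t\le28(1+|G|(N'/N)^2)$.

Branch on the $\lfloor N/2\rfloor$ variables that occur in the most pieces. Each of the other $M=\lceil N/2\rceil$ variables occurs in at most
$2t\ell/N$ pieces. Fix one branch, and let $g_i$ now denote the restricted pieces. For a set $S$ of $N'$ of the $M$ variables, and an assignment
$\beta$ to the other $M-N'$, put
\[
Z(S,\beta)=\sum_{i=1}^tL(g_i|_\beta) .
\]

We claim that $\mathbb E_{S,\beta}Z\le c_1t$ for an absolute constant $c_1$, where $S$ and $\beta$ are uniform. Fix $i$. Let $e_j$ be the
expectation of $L(g_i|_\rho)$ for a uniform restriction $\rho$ that leaves exactly $j$ variables free. Fixing one more variable cannot increase
$L$, so $e_j$ is nondecreasing in $j$. Take $p=2N'/M$ in Theorem~\ref{thm:tal}; then $p<1$ and $p^2\ell\le32$. By Chebyshev's inequality, that
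restriction leaves at least $N'$ variables free with probability at least $1/2$. Conditioned on the number of free variables, it is uniform. Hence
$e_{N'}/2=\Oh(1+p^2\ell+p\sqrt\ell)=\Oh(1)$, which proves the claim.

Choose the set $S$ that minimizes $\mathbb E_\beta Z(S,\beta)$. One bit of $\beta$ changes $Z$ by at most $2t\ell^2/N$. By Theorem~\ref{thm:mcd},
\[
\Pr_\beta\big[Z(S,\beta)>(c_1+1)t\big]\le\exp\big(-N/(2\ell^4)\big)\le\exp\big(-\sqrt N/32\big) .
\]
Branch on $\beta$. If $Z(S,\beta)>(c_1+1)t$, call the new subcube \emph{exceptional} and leave it out of later rounds. Otherwise substitute minimum
formulas for the $g_i|_\beta$ into $H$. The result has $N'$ free variables and size at most $c_2(1+|G|(N'/N)^2)$, for an absolute constant $c_2\ge1$.

\medskip\noindent\emph{Time for one round.}
A piece has at most $\ell$ variables, so exhaustive search minimizes it in time $2^{\Oh(\ell\log\ell)}n^{\Oh(1)}$. This is $2^{o(N')}$, because
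$\ell\log\ell=o(N')$ and $N'\ge k\ge\log^3n$. For a given $S$, we compute $\mathbb E_\beta Z$ piece by piece, trying at most $2^\ell$ assignments for
each piece. There are at most $N^{N'}=2^{o(N)}$ sets $S$. So choosing $S$ in all branches takes time $2^{N/2+o(N)}$. Writing the new formulas takes time
$2^{N-N'+o(N')}$, which dominates. At most $2^{n-N}$ subcubes enter the round, so its total time is $2^{n-N'+o(N')}\le2^{n-k+o(k)}$.

\medskip\noindent\emph{All rounds.}
Start with $N_0=n$, and perform rounds as long as $N_{i+1}=\lceil N_i^{15/16}\rceil\ge k$. There are $r=\Oh(\log\log n)$ rounds, and
$k\le N_r<k^{16/15}$. By induction, after $i$ rounds every non-exceptional subcube has a formula of size at most $c_2^i(i+sN_i^2/n^2)$. Since
$c_2^r=(\log n)^{\Oh(1)}$, the final size is at most $(1+s/n^2)k^{\Oh(1)}$. The exceptional subcubes cover at most an
$r\exp(-\sqrt k/32)=n^{-\omega(1)}$ fraction of $\{0,1\}^n$.

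Finally, split every subcube arbitrarily into subcubes with exactly $k$ free variables, substituting constants into its formula. On exceptional subcubes,
and wherever the formula is larger than $s$, use $F$ itself with the fixed variables substituted.
\end{proof}

\end{document}
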